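\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float,hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\title{A short comparison of precobordism and cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Annala's theorem that bivariant algebraic cobordism, defined by double point relations, agrees with bivariant derived algebraic cobordism, defined by imposing a formal group law, over any Noetherian ring of finite Krull dimension. The formal group law is obtained from a single degeneration of the diagonal of projective space. The double point relations are recovered by twisting a line bundle until its Chern class can be cancelled. Neither derived blow ups nor cobordism of line bundles is needed. Separately, we show that one family of relations in the definition of derived cobordism is redundant.
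\end{abstract}

\tableofcontents

\section{Introduction}

Algebraic bordism has two rather different presentations. Levine and Morel \cite{LM} take cycles with coefficients in the Lazard ring $\Lb$, and require first Chern classes to obey the universal formal group law. Levine and Pandharipande \cite{LP} take integral cycles, and impose a relation for every degeneration of a smooth variety into two transverse components. They prove that over a field of characteristic 0 the resulting groups are the same.

Both presentations have counterparts in derived geometry. The first was adapted by Lowrey and Sch\"urg \cite{LS} and made bivariant by Annala \cite{An1}, and the second led to the universal precobordism of Annala and Yokura \cite{AY}. In either theory one may impose further relations for strict normal crossing (snc) divisors. This gives the following four theories over a base ring $A$, whose constructions are recalled in Section \ref{ProofSect}.

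\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|}
\hline
Symbol & Theory & Relations \\ \hline
$\PCob^*_A$ & Universal precobordism & double point \\ \hline
$\Omega^*_A$ & Algebraic cobordism & double point, snc \\ \hline
$d\Omega^*_{A,\pre}$ & Derived precobordism & fibre, formal group law \\ \hline
$d\Omega^*_A$ & Derived algebraic cobordism & fibre, formal group law, snc \\ \hline
\end{tabular}
\caption{The bivariant theories to be compared.}
\end{table}

\subsection{Summary of results}

We give a new proof of the following theorem of Annala (\cite{An3}, Theorems 1.1 and 3.16). The separate results of \cite{An3} on operational theories are not treated here.

\begin{thm}\label{MainThm}
For every Noetherian ring $A$ of finite Krull dimension there is exactly one orientation preserving Grothendieck transformation
$$\eta: \Omega^*_A \to d\Omega^*_A,$$
and it is an isomorphism of bivariant theories. The same holds with $\PCob^*_A$ and $d\Omega^*_{A,\pre}$ in place of $\Omega^*_A$ and $d\Omega^*_A$.
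\end{thm}

The substance of the theorem is that the double point relations imply a formal group law, and conversely. In \cite{An3} these two implications are quoted from \cite{An2}, Theorems 3.4 and 3.11. There the formal group law comes from the weak projective bundle formula of \cite{AY}, Section 6, which is proved by constructing and computing an auxiliary theory of precobordism with line bundles, using derived blow ups. Further computations extend the law to line bundles that are not globally generated. The later accounts in \cite{An4}, Section 4.2, and \cite{An5}, Section 4.1.5, also work with cycles carrying bundles. We replace all of this by three short arguments.

\begin{enumerate}
\item The diagonal of $\Pb^n$ has a double point degeneration in which one component is $\{o\} \times \Pb^n$, for a point $o$, and the other lies in $\Pb^n \times \Pb^{n-1}$. The weak projective bundle formula follows by induction on $n$ (Proposition \ref{PBFProp}).

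\item For any line bundle $N$, the class $c_1(N \otimes \Oc(1))$ is therefore a power series in $c_1(\Oc(1))$. One substitution in this series extends the formal group law to all line bundles (Proposition \ref{FGLProp}).

\item For the converse one needs a formula for the class of $\Pb(L \oplus \Oc)$. Comparing the two sections of this bundle gives the formula multiplied by $c_1(L)$, and this factor can be removed by twisting $L$ with $\Oc(1)$ (Lemma \ref{LineLem}).
\end{enumerate}

Twisting also settles a point raised in \cite{An3}, Warning 3.7. The relations called (R3) below were added there because of a gap in the proof of \cite{LS}, Lemma 3.17. Proposition \ref{RedundantProp} shows that they follow from the preceding relations, so Theorem \ref{MainThm} holds whether or not they are imposed.

Several ingredients are not new. The formal parts of the argument, in Sections \ref{BackgroundSect}, \ref{ConsSubSect} and \ref{ComparisonSubSect}, follow \cite{LS, An1, An3}, and we include their proofs. Extracting a formal group law from the cohomology of projective spaces is Quillen's method, and the statement of Lemma \ref{LineLem} is a case of his formula for projective bundles \cite{Qu}. The reduction of the double point relation to that formula is from \cite{LP}. Degenerating a diagonal by a torus action is a classical device (see \cite{Br} for flag varieties), as is twisting by $\Oc(1)$ in order to cancel an Euler class. The principle that a projective bundle formula controls arbitrary line bundles appears, for sheaves of spectra, in the work of Annala and Iwasa \cite{AI}.

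\subsection{Structure of the article}

Section \ref{BackgroundSect} collects the elementary facts about cycles and Chern classes that we use. Theorem \ref{MainThm} is proved in Section \ref{ProofSect}. Section \ref{NoteSect}, which is not needed for that proof, deals with the relations (R3).

\subsection*{Conventions}

We fix $A$ as in Theorem \ref{MainThm} and put $pt = \mathrm{Spec}(A)$. Derived schemes are Noetherian and quasi-projective over $A$, with structure morphism $\pi_X: X \to pt$. Fibre products, intersections and vanishing loci are derived. A virtual Cartier divisor $D$ is the vanishing locus, possibly empty, of a section of a line bundle $\Oc(D)$, and divisors are added by tensoring their sections. We write $\Pb(E)$ for the bundle of lines in $E$, and $L(1)$ for $\Oc(1) \boxtimes L$ on $\Pb^n \times X$. Evident pullbacks are omitted from the notation.

We use three standard facts. A globally generated line bundle is a pullback of $\Oc(1)$ from some $\Pb^n$. Every line bundle has the form $L \otimes M^\vee$ with $L$ and $M$ globally generated. A section of a smooth morphism is quasi-smooth, and hence so is any morphism from a quasi-smooth derived $A$-scheme to a smooth one.

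\section{Background on bivariant theories}\label{BackgroundSect}

This section sets up the small part of the bivariant formalism of \cite{FM} that we need. All our theories are quotients of an explicit theory of cycles, so their formal properties can be read off from fibre products.

\subsection{Cycle theories}

\begin{cons}[Cf. \cite{Yo} and \cite{An3}, Definition 3.2]
For $f: X \to Y$, let $\Mc^*(X \to Y)$ be the Abelian group generated by equivalence classes $[V \to X]$ of projective morphisms such that $V \to Y$ is quasi-smooth, with disjoint union as addition. The degree is minus the relative virtual dimension of $V \to Y$. Pushforward along a projective $Y$-morphism is given by composition, pullback along $Y' \to Y$ by base change, and the product by
$$[V \to X] \bullet [W \to Y] = [V \times_Y W \to X] \in \Mc^*(X \to Z)$$
for $[W \to Y] \in \Mc^*(Y \to Z)$. If $f$ is quasi-smooth, its \emph{orientation} is $\theta(f) = [X \to X] \in \Mc^*(X \to Y)$.
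\end{cons}

A \emph{Grothendieck transformation} is a family of homomorphisms commuting with these three operations. A \emph{bivariant ideal} is a family of subgroups stable under pushforwards, pullbacks, and products on either side with arbitrary elements. To \emph{impose} relations means to divide by the bivariant ideal they generate.

\begin{defn}
A \emph{cycle theory} is a quotient $\Bb^*$ of $\Mc^*$, or of $\Lb^* \otimes \Mc^*$, by a bivariant ideal. We write $\Bb^*(X)$ for $\Bb^*(X \xrightarrow{\Id} X)$.
\end{defn}

The groups $\Bb^*(X)$ are commutative rings, whose product we write as juxtaposition, and pullbacks are ring homomorphisms. Composition with a projective quasi-smooth morphism $f: V \to X$ gives a functorial map $f_!: \Bb^*(V) \to \Bb^*(X)$. Already on cycles one has the projection formula
$$f_!(f^*(\alpha)\beta) = \alpha f_!(\beta), \qquad \text{and in particular} \qquad f_!f^*(\alpha) = [V \to X]\,\alpha.$$
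The ring $\Bb^*(pt)$ acts on every $\Bb^*(X \to Y)$ by $a \cdot \alpha = \pi_X^*(a) \bullet \alpha$. On cycles this reads $[T \to pt] \cdot [V \to X] = [T \times V \to X]$, so pushforwards and pullbacks are linear, and products are bilinear, for this action.

\begin{lem}\label{DualityLem}
If $\Bb^*$ is a cycle theory and $X$ is smooth over $A$, then $- \bullet \theta(\pi_X): \Bb^*(X) \to \Bb^*(X \to pt)$ is injective.
\end{lem}
\begin{proof}
The diagonal $\Delta: X \to X \times X$ is quasi-smooth. The map $\beta \mapsto \theta(\Delta) \bullet \pi_X^*(\beta)$ is a left inverse, because $X \times_{X \times X} (X \times V) \simeq V$ for every $V \to X$.
\end{proof}

\subsection{Chern classes of line bundles}

Let $\Bb^*$ be a cycle theory. For a section $s$ of a line bundle $L$ on $X$, write $Z_s$ for its vanishing locus. The \emph{first Chern class} $c_1(L) \in \Bb^1(X)$ is the class $[Z_0 \to X]$ given by the zero section. It commutes with pullbacks.

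\begin{defn}
The \emph{section axiom} holds in $\Bb^*$ if $c_1(L) = [Z_s \to X]$ for all $X$, $L$ and $s$. The \emph{formal group law axiom} holds if all first Chern classes are nilpotent and there is a formal group law $F$ over $\Bb^*(pt)$ such that
\begin{equation}\label{FGLEq}
c_1(L \otimes M) = F\bigl(c_1(L), c_1(M)\bigr)
\end{equation}
for all line bundles $L$ and $M$ on every $X$.
\end{defn}

\begin{lem}\label{SectionLem}
Suppose that $[0 \to \Pb^1] = [\infty \to \Pb^1]$ in $\Bb^*(\Pb^1)$. Then every $\alpha \in \Bb^*(\Pb^1 \times X)$ has the same restriction over $0$ as over $\infty$, and the section axiom holds.
\end{lem}
\begin{proof}
The two restrictions are the pushforwards to $X$ of $[0 \to \Pb^1]\alpha$ and $[\infty \to \Pb^1]\alpha$, so they agree. Let $u$ be a linear form cutting out $\infty$. The vanishing locus of the section $us$ of $L(1)$ restricts to $Z_s$ over $0$ and to $Z_0$ over $\infty$, which gives the second claim.
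\end{proof}

For the rest of this section assume the section axiom, so that in particular $c_1(\Oc) = 0$. On $\Pb^n \times X$ we always write $t = c_1(\Oc(1))$, and we let $o = [1:0:\cdots:0]$. Intersecting coordinate hyperplanes gives $t^{n+1} = 0$, so globally generated line bundles have nilpotent Chern classes. It also gives $t^n = [o \times X \to \Pb^n \times X]$, whence
\begin{equation}\label{TopEq}
\pr_{X!}(t^n \alpha) = \alpha\vert_{o \times X} \qquad \text{for all } \alpha \in \Bb^*(\Pb^n \times X).
\end{equation}

\begin{lem}\label{IndependenceLem}
The map $\Bb^*(X)[t]/(t^{n+1}) \to \Bb^*(\Pb^n \times X)$ is injective. Consequently a power series in $r$ variables over $\Bb^*(pt)$ is determined by its values at the hyperplane classes of $(\Pb^n)^r$ for all $n$. In particular, at most one series $F$ satisfies \eqref{FGLEq}.
\end{lem}
\begin{proof}
If $a_jt^j + \cdots + a_nt^n$ maps to zero, multiply by $t^{n-j}$ and apply \eqref{TopEq} to get $a_j = 0$. This proves injectivity, and applying it $r$ times gives the rest.
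\end{proof}

A formal group law $F$ makes the nilpotent elements of $\Bb^*(X)$ an Abelian group. We denote its operations by $+_F$ and $-_F$, and the formal inverse by $\iota$.

\begin{lem}\label{CriterionLem}
Let $F$ be a formal group law over $\Bb^*(pt)$ such that
\begin{equation}\label{DifferenceEq}
c_1(L \otimes M^\vee) = c_1(L) -_F c_1(M)
\end{equation}
for all globally generated $L$ and $M$ on every $X$. Then the formal group law axiom holds for $F$.
\end{lem}
\begin{proof}
Every line bundle occurs on the left of \eqref{DifferenceEq}, so all Chern classes are nilpotent. Applying \eqref{DifferenceEq} to $L \otimes M$ and $M$ gives \eqref{FGLEq} for globally generated bundles. Hence, if $L, M, L', M'$ are globally generated, then
\begin{align*}
c_1(L \otimes M^\vee \otimes L' \otimes M'^\vee) &= \bigl(c_1(L) +_F c_1(L')\bigr) -_F \bigl(c_1(M) +_F c_1(M')\bigr) \\
&= c_1(L \otimes M^\vee) +_F c_1(L' \otimes M'^\vee). \qedhere
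\end{align*}
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{ProofSect}

We define the theories in Section \ref{ConsSubSect}. Sections \ref{ToFGLSubSect} and \ref{ToDPSubSect} show that each of the two precobordism theories satisfies the relations of the other, and Section \ref{ComparisonSubSect} deduces the theorem.

\subsection{Construction of the theories}\label{ConsSubSect}

\begin{cons}[\cite{AY}; \cite{An3}, Construction 3.10]\label{PrecobCons}
Given $X \to Y$, consider a projective morphism $W \to \Pb^1 \times X$ such that $W \to \Pb^1 \times Y$ is quasi-smooth. Let $W_0$ be the fibre over $0$, and suppose that the fibre $W_\infty$ is a sum $D_1 + D_2$ of virtual Cartier divisors. The theory $\PCob^*_A$ is obtained from $\Mc^*$ by imposing all the \emph{double point relations}
\begin{equation}\label{DPEq}
[W_0 \to X] = [D_1 \to X] + [D_2 \to X] - [\Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc) \to X]
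\end{equation}
in the groups attached to $X \to Y$.
\end{cons}

Taking $X = Y = \Pb^1$, with $W$ the diagonal and $D_2$ empty, we see from Lemma \ref{SectionLem} that $\PCob^*_A$ satisfies the section axiom.

\begin{cons}[\cite{An3}, Constructions 3.4 and 3.6]\label{DerivedCons}
The theory $d\Omega^*_{A,\pre}$ is obtained from $\Lb^* \otimes \Mc^*$ by successively imposing the following relations in the groups attached to $X \to pt$. Here $F = F_\univ$ is the universal formal group law.
\begin{enumerate}
\item[(R1)] $[W_0 \to X] = [W_\infty \to X]$, for $W \to \Pb^1 \times X$ projective and $W$ quasi-smooth over $A$.
\item[(R2)] Equation \eqref{FGLEq} multiplied on the right by $\theta(\pi_X)$, for $X$ smooth over $A$ and $L, M$ globally generated.
\item[(R3)] Equation \eqref{DifferenceEq} multiplied on the right by $\theta(\pi_X)$, for the same $X, L, M$.
\end{enumerate}
\end{cons}

By Lemmas \ref{DualityLem} and \ref{SectionLem}, the relation (R1) for the diagonal of $\Pb^1$ implies the section axiom. Thus the power series in (R2) and (R3) are finite sums. By Lemma \ref{DualityLem} again, (R3) gives \eqref{DifferenceEq} for $\Oc(1,0)$ and $\Oc(0,1)$ on $\Pb^n \times \Pb^n$, and hence by pullback for all globally generated pairs. Lemma \ref{CriterionLem} now shows that $d\Omega^*_{A,\pre}$ satisfies the formal group law axiom for $F_\univ$.

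\begin{cons}[\cite{An3}, Constructions 3.9 and 3.14]\label{SNCCons}
Let $\Bb^*$ be a cycle theory satisfying both axioms, with formal group law $F$. An \emph{snc divisor} on a smooth $A$-scheme is an effective Cartier divisor $D = n_1D_1 + \cdots + n_rD_r$, with $n_i > 0$ and $D_i$ connected, such that each $D_I = \bigcap_{i \in I} D_i$ is smooth over $A$ of the expected dimension. Write
$$[n_1]_F x_1 +_F \cdots +_F [n_r]_F x_r = \sum_{I \neq \emptyset} F_I(x_1, \ldots, x_r) \prod_{i \in I} x_i,$$
where $[n]_F$ is $n$-fold formal addition and $F_I$ involves only the $x_i$ with $i \in I$. If $j^I: D_I \to D$ is the inclusion, the \emph{snc relation} of $D$ is
\begin{equation}\label{SNCEq}
\theta(\pi_D) = \sum_{I \neq \emptyset} j^I_*\Bigl(F_I\bigl(c_1(\Oc(D_1)), \ldots, c_1(\Oc(D_r))\bigr) \bullet \theta(\pi_{D_I})\Bigr).
\end{equation}
Imposing these relations on $d\Omega^*_{A,\pre}$ gives $d\Omega^*_A$. Imposing them on $\PCob^*_A$, whose formal group law we construct next, gives $\Omega^*_A$.
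\end{cons}

\subsection{From double point relations to the formal group law}\label{ToFGLSubSect}

Our aim here is the formal group law axiom for $\PCob^*_A$. We begin with the weak projective bundle formula. The family used in its proof is the closure of the graph of the $\Gb_m$-action $[x_0 : \lambda x_1 : \cdots : \lambda x_n]$ on $\Pb^n$.

\begin{prop}\label{PBFProp}
For all $X$ and $n$, we have $\PCob^*_A(X)[t]/(t^{n+1}) \cong \PCob^*_A(\Pb^n \times X)$.
\end{prop}
\begin{proof}
By Lemma \ref{IndependenceLem} only surjectivity is at issue. We use induction on $n$, the case $n = 0$ being trivial. Let $n \geq 1$, and let $H \subset \Pb^n$ be the hyperplane $x_0 = 0$.

Choose coordinates $u, v$ on $\Pb^1$ such that $\infty = \{u = 0\}$ and $0 = \{u = v\}$. On the standard affine charts of $\Pb^1 \times \Pb^n$ one sees that the sections
$$ux_0,\ vx_1,\ \ldots,\ vx_n$$
of $\Oc(1,1)$ generate the ideal of the smooth closed subscheme
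$$(\infty \times o) \sqcup (\{v = 0\} \times H).$$
Let $W$ be the classical blow up of this subscheme. It is smooth and projective over $A$. Let $p: W \to \Pb^n$ be the projection, and let $q: W \to \Pb^n$ be the morphism defined by the displayed sections.

Over $v \neq 0$ we have blown up only the point $\infty \times o$. Therefore $W_\infty = D_1 + D_2$, where $D_1$ is the exceptional divisor over this point and $D_2$ is the strict transform of $\infty \times \Pb^n$. Both divisors, and their intersection, are smooth over $A$. We have the following.
\begin{enumerate}
\item[(a)] On $W_0 = \Pb^n$, both $p$ and $q$ are the identity.
\item[(b)] On $D_1$, the map $p$ is constant with value $o$, while $q$ is an isomorphism onto $\Pb^n$. Indeed, the displayed sections divided by $vx_0$ are affine coordinates centred at $\infty \times o$.
\item[(c)] On $D_2$, the map $q$ factors through $H$. Indeed, over $v \neq 0$ we have $q^{-1}(H) = \mathrm{div}(ux_0) - D_1 = D_2 + p^{-1}(H)$.
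\end{enumerate}

Now take the product of everything with $X$, keeping the notation. The double point relation for the graph $W \to \Pb^1 \times W$ reads
$$[W_0 \to W] = [D_1 \to W] + [D_2 \to W] - [P \to W] \in \PCob^*_A(W),$$
where $P$ is a $\Pb^1$-bundle over $D_1 \cap D_2$. The morphism $q$ and the morphisms $D_2 \to H$ and $P \to H$ given by (c) are projective and quasi-smooth, being base changes of morphisms between smooth projective $A$-schemes.

Given $\alpha \in \PCob^*_A(\Pb^n \times X)$, multiply the relation by $p^*\alpha$ and apply $q_!$. By (a), the left side becomes $\alpha$. By (b), the first term on the right becomes the pullback of $a = \alpha\vert_{o \times X} \in \PCob^*_A(X)$. By (c), the other two terms are pushed forward along the inclusion $i$ of $H$. Thus
$$\alpha = a + i_!(\beta)$$
for some $\beta \in \PCob^*_A(\Pb^{n-1} \times X)$. By induction $\beta = i^*g(t)$ for a polynomial $g$ over $\PCob^*_A(X)$, and then $\alpha = a + t\,g(t)$.
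\end{proof}

\begin{prop}\label{FGLProp}
The theory $\PCob^*_A$ satisfies the formal group law axiom.
\end{prop}
\begin{proof}
The classes $c_1(\Oc(1,1))$ on $\Pb^n \times \Pb^n$ are compatible with restriction to linear subspaces. By Proposition \ref{PBFProp}, applied twice, they are the values at the two hyperplane classes of a single power series $F$ over $\PCob^*_A(pt)$, homogeneous of degree 1. By pullback, \eqref{FGLEq} holds for globally generated line bundles. The tensor product is unital, commutative and associative, so $F$ is a formal group law by Lemma \ref{IndependenceLem}.

By Lemma \ref{CriterionLem} it remains to prove \eqref{DifferenceEq}. Let $L$ and $M$ be globally generated on $X$, and put $N = L \otimes M^\vee$. By Proposition \ref{PBFProp} there is a power series $G$ over $\PCob^*_A(X)$ such that $c_1(N(1)) = G(t)$ on every $\Pb^m \times X$. By pullback,
$$c_1(N \otimes K) = G\bigl(c_1(K)\bigr)$$
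for every globally generated line bundle $K$ on a derived scheme over $X$. For $K = \Oc$ this says $G(0) = c_1(N)$. For $K = M(1)$ on $\Pb^n \times X$ we have $N \otimes K \simeq L(1)$, so it says
$$c_1(L) +_F t = G\bigl(c_1(M) +_F t\bigr) \in \PCob^*_A(X)[t]/(t^{n+1}).$$
Choose $n$ with $c_1(M)^{n+1} = 0$. We may then substitute $t = \iota(c_1(M))$, which gives $c_1(L) -_F c_1(M) = G(0) = c_1(N)$.
\end{proof}

\subsection{From the formal group law to double point relations}\label{ToDPSubSect}

We turn to the converse. In this subsection $\Bb^*$ is a cycle theory satisfying the section and the formal group law axioms, and we write its law as
$$F(x,y) = x + y + xy\,F_{11}(x,y).$$

\begin{lem}\label{LineLem}
For every line bundle $L$ on $X$, the class
$$\delta(L) := [\Pb(L \oplus \Oc) \to X] + F_{11}\bigl(c_1(L), c_1(L^\vee)\bigr) \in \Bb^*(X)$$
is zero.
\end{lem}
\begin{proof}
Let $Q^\vee \to L \oplus \Oc$ be the tautological subbundle on $P = \Pb(L \oplus \Oc)$. Its two components are sections of $L \otimes Q$ and of $Q$, with vanishing loci $\Pb(\Oc)$ and $\Pb(L)$ respectively. Both loci project isomorphically to $X$, and $Q$ restricts to $L^\vee$ on the second. Pushing the identity
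$$c_1(L \otimes Q) = c_1(L) + c_1(Q) + c_1(L)\,c_1(Q)\,F_{11}\bigl(c_1(L), c_1(Q)\bigr)$$
forward to $X$, we obtain from the section axiom and the projection formula that
$$1 = c_1(L)[P \to X] + 1 + c_1(L)\,F_{11}\bigl(c_1(L), c_1(L^\vee)\bigr).$$
Thus $c_1(L)\delta(L) = 0$ for all $X$ and $L$.

Choose $n$ with $c_1(L^\vee)^n = 0$. On $\Pb^n \times X$ we have
$$t = c_1(L(1)) +_F c_1(L^\vee) \equiv c_1(L^\vee) \pmod{c_1(L(1))},$$
so $t^n$ is a multiple of $c_1(L(1))$. The first paragraph, applied to $L(1)$, therefore gives $t^n\delta(L(1)) = 0$. Since $\delta$ commutes with pullbacks, \eqref{TopEq} gives $\delta(L) = 0$.
\end{proof}

\begin{prop}\label{DPProp}
The double point relations hold in $\Bb^*$.
\end{prop}
\begin{proof}
In the situation of Construction \ref{PrecobCons}, put $L_i = \Oc(D_i)$, and let $j$ be the inclusion of $Z = D_1 \cap D_2$ in $W$. The bundle $L_1 \otimes L_2$ is the pullback of $\Oc(1)$ from $\Pb^1$, so it has a section cutting out $W_0$. This section vanishes nowhere on $Z$, and hence $L_2\vert_Z \simeq L_1^\vee\vert_Z$. In $\Bb^*(W)$ we compute
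\begin{align*}
[W_0 \to W] - [D_1 \to W] - [D_2 \to W] &= c_1(L_1 \otimes L_2) - c_1(L_1) - c_1(L_2) \\
&= [Z \to W]\,F_{11}\bigl(c_1(L_1), c_1(L_2)\bigr) \\
&= j_!F_{11}\bigl(c_1(L_1\vert_Z), c_1(L_1^\vee\vert_Z)\bigr) \\
&= -[\Pb_Z(L_1 \oplus \Oc) \to W],
\end{align*}
the last step being Lemma \ref{LineLem}. The morphism $h: W \to X$ is projective and $g: W \to Y$ is quasi-smooth. The homomorphism
$$\Bb^*(W) \to \Bb^*(X \to Y), \qquad \gamma \mapsto h_*\bigl(\gamma \bullet \theta(g)\bigr),$$
sends $[V \to W]$ to $[V \to X]$, so it turns the equality above into \eqref{DPEq}.
\end{proof}

\subsection{Proof of the comparison theorem}\label{ComparisonSubSect}

What remains is formal.

\begin{proof}[Proof of Theorem \ref{MainThm}]
A generator $[V \xrightarrow{h} X]$ of $\Mc^*(X \xrightarrow{f} Y)$ equals $h_*\theta(f \circ h)$. Hence an orientation preserving Grothendieck transformation out of a quotient of $\Mc^*$ is unique if it exists.

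By Proposition \ref{DPProp}, applied to $d\Omega^*_{A,\pre}$, the map $\alpha \mapsto 1 \otimes \alpha$ on cycles induces such a transformation
$$\eta': \PCob^*_A \to d\Omega^*_{A,\pre}.$$

To construct its inverse, let $\phi: \Lb^* \to \PCob^*_A(pt)$ classify the law $F$ of Proposition \ref{FGLProp}. Then $a \otimes \alpha \mapsto \phi(a) \cdot \alpha$ is an orientation preserving Grothendieck transformation $\Lb^* \otimes \Mc^* \to \PCob^*_A$. It respects (R1), because there $W \to \Pb^1$ is quasi-smooth and the relation is \eqref{DPEq} with $D_2$ empty. It respects (R2) and (R3) by Proposition \ref{FGLProp}. It therefore induces
$$\rho: d\Omega^*_{A,\pre} \to \PCob^*_A,$$
and $\rho \circ \eta'$ is the identity since it fixes every cycle.

The series $\eta'(F)$ and $F_\univ$ both compute $c_1(\Oc(1,1))$ in every $d\Omega^*_{A,\pre}(\Pb^n \times \Pb^n)$. They agree by Lemma \ref{IndependenceLem}, so $\eta' \circ \phi$ is the structure map $\Lb^* \to d\Omega^*_{A,\pre}(pt)$. Thus $\eta' \circ \rho$ fixes every $a \otimes \alpha$, and $\eta'$ is an isomorphism.

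Finally, $\eta'$ preserves orientations, Chern classes and the formal group law, so it identifies the relations \eqref{SNCEq} of the two theories. It therefore identifies the bivariant ideals they generate, and descends to an isomorphism $\eta: \Omega^*_A \to d\Omega^*_A$.
\end{proof}

\section{A note on the relations of Lowrey and Sch\"urg}\label{NoteSect}

In this section we apply the cancellation from Lemma \ref{LineLem} to a Koszul complex, and show that the last step of Construction \ref{DerivedCons} can be omitted.

\begin{prop}\label{RedundantProp}
The relations \emph{(R3)} hold in the theory $\Bb^*$ obtained from $\Lb^* \otimes \Mc^*$ by imposing only \emph{(R1)} and \emph{(R2)}.
\end{prop}
\begin{proof}
As in Section \ref{ConsSubSect}, Lemma \ref{SectionLem} applies to $\Bb^*$, and \eqref{FGLEq} holds for globally generated bundles with $F = F_\univ$.

For a vector bundle $E$, let $e(E)$ be the class of the vanishing locus of its zero section. This class commutes with pullbacks and is multiplicative in direct sums. It is also multiplicative in an exact sequence $0 \to E' \to E \to E'' \to 0$. Indeed, if $u$ cuts out $\infty$ in $\Pb^1$, then the fibre product of $E(1) \to E''(1)$ and $u: E'' \to E''(1)$ is a vector bundle restricting to $E$ over $0$ and to $E' \oplus E''$ over $\infty$, and Lemma \ref{SectionLem} applies.

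It suffices to prove \eqref{DifferenceEq} for $L = \Oc(1,0)$ and $M = \Oc(0,1)$ on $X = \Pb^{r-1} \times \Pb^{r-1}$. Put $S = \Bb^*(X)$ and $y = c_1(M)$, so that $y^r = 0$. The Koszul complex of the $r$ coordinate sections of $M$ is exact, and its $k$th term is a sum of $\binom{r}{k}$ copies of $M^{\otimes k}$. Tensoring it with $(L \otimes M^\vee)(1)$ on $\Pb^n \times X$, we get
\begin{equation}\label{KoszulEq}
\prod_{k \text{ even}} e_k^{\binom{r}{k}} = \prod_{k \text{ odd}} e_k^{\binom{r}{k}}, \qquad e_k := c_1\bigl((L \otimes M^{\otimes(k-1)})(1)\bigr),
\end{equation}
where $0 \leq k \leq r$.

We claim that \eqref{KoszulEq} also holds in $S[[z]]$ with $z +_F [k]_F y$ in place of $e_k$. Let $R = S[[z]][z^{-1}]$. Since $y$ is nilpotent, $z +_F y \in z(1 + yR)$ is a unit. Hence $z \mapsto z +_F y$ defines an $S$-algebra endomorphism $T$ of $R$, which is the identity modulo $y$. The operation $g \mapsto T(g)/g$ sends $z$ into $1 + yR$, and sends $1 + y^jR$ into $1 + y^{j+1}R$ for $j \geq 1$. Applying it $r$ times to $z$ gives
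$$\prod_{k=0}^r \bigl(z +_F [k]_F y\bigr)^{(-1)^{r-k}\binom{r}{k}} = 1,$$
and the claim follows on clearing denominators.

Substituting $z = t +_F c_1(L) -_F y$, we find that \eqref{KoszulEq} holds for the classes
$$f_k := t +_F a_k, \qquad a_k := c_1(L) +_F [k-1]_F y,$$
where $[-1]_F = \iota$. For $k \geq 1$ we have $e_k = f_k$ by global generation. Comparing the two identities gives
$$(e_0 - f_0) \prod_{k \geq 2 \text{ even}} f_k^{\binom{r}{k}} = 0.$$
Now $t \equiv \iota(a_k)$ modulo $f_k$, and $a_k$ is a nilpotent element of $S$. So each $f_k$, and hence the product, divides a power of $t$ whose exponent does not depend on $n$. For large $n$ it follows that $t^n(e_0 - f_0) = 0$. By \eqref{TopEq} we conclude that $c_1(L \otimes M^\vee) = c_1(L) -_F c_1(M)$.
\end{proof}

\end{document}
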